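\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Bu}{\bm u}
\newcommand{\BU}{\bm U}
\newcommand{\BV}{\bm V}
\newcommand{\BJ}{\bm J}
\newcommand{\Bv}{\bm v}
\newcommand{\Be}{\bm e}
\newcommand{\CA}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\CX}{\mathcal X}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{The exact asymptotics of Korn's constant for convex shells with flat points}
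\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to Harutyunyan [arXiv:2104.11853], a point at which both principal curvatures vanish quadratically lowers the Korn constant of a clamped elliptic shell of thickness $h$ from order $h$ to order $h^{3/2}$. We find the leading term of the Korn constant, including its coefficient, for every clamped smooth convex shell of finite type with interior flat points, however degenerate they are. The constant equals $(\Lambda+o(1))h^\gamma$. A flat point at which the tangent lines have least order of contact $m$ and greatest order of contact $n$ contributes the exponent $2-2/(m+2-2m/n)$, and $\gamma$ is the largest of these numbers. The coefficient $\Lambda>0$ is the minimum of an explicit variational problem in the plane. Neither principal coordinates nor smallness of the shell are required, and the Gaussian curvature may vanish along curves. We also show that almost optimal displacements concentrate at the flat points, where they converge, after rescaling and along subsequences, to minimizers of the planar problem.
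\end{abstract}

\section{Introduction}
\label{sec:1}

Consider a bounded surface $S\subset\R^3$ with unit normal $\bm n$, and the shell
$$\Omega^h=\{x+s\bm n(x)\ :\ x\in S,\ |s|<h/2\}$$
of small thickness $h$. Let $V^h$ be the space of fields $\Bu\in H^1(\Omega^h,\R^3)$ that vanish on the thin face of the shell, which lies over $\partial S$. The Korn constant is
\begin{equation}
\label{1.1}
K(V^h)=\inf_{0\ne\Bu\in V^h}\frac{\|e(\Bu)\|_{L^2(\Omega^h)}^2}{\|\nabla\Bu\|_{L^2(\Omega^h)}^2},\qquad e(\Bu)=\frac12(\nabla\Bu+\nabla\Bu^T).
\end{equation}
Its inverse is the best constant in Korn's first inequality. In the theory of Grabovsky and Truskinovsky \cite{GT} it bounds the buckling load from below.

The order of $K(V^h)$ depends on the curvature of $S$. It is $h$ for elliptic shells and $h^{4/3}$ for hyperbolic shells \cite{H1}, and $h^{3/2}$ for parabolic shells \cite{GH2}. Yao \cite{Y} freed the elliptic and parabolic results from the use of principal coordinates, and Chen and Yao \cite{CY} obtained the order $h^{4/3}$ for a class of shells whose Gaussian curvature changes sign.

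Less is known when $S$ has \emph{flat points}, that is, points at which both principal curvatures vanish. The work closest to ours is that of Harutyunyan \cite{H2}. Its main theorem gives $ch^{3/2}\le K(V^h)\le Ch^{3/2}$ for elliptic shells with finitely many flat points. It assumes that both curvatures grow quadratically at these points, that their ratio is Lipschitz, and that the shell is short and covered by one principal chart (on the last assumption see Remark~\ref{rem:3.3}). For cylinders with a flat generator, Harutyunyan and Rodrigues \cite{HR} proved $ch^{12/7}\le K(V^h)\le Ch^{5/3}$.

All of these results concern the order only. It is pointed out in \cite[Section 5]{H2}, in connection with buckling loads, that the coefficient in such a power law is much harder to find and is known only for very simple geometries. The main example is the axially compressed circular cylinder \cite{GH1}.

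In this paper we prove that $h^{-\gamma}K(V^h)$ has a positive limit for every convex shell of finite type with interior flat points, and we identify both $\gamma$ and the limit; see Theorem~\ref{th:3.1}. The limit is obtained by magnifying the shell at a flat point. If the surface is equally flat in all directions, the limit energy is that of linear shallow shell theory. Otherwise it resembles Vlasov's semi-membrane energy (see \cite{TS} for these theories).

The main difficulty is that the clamped edge, although it recedes to infinity under the magnification, can leave constraints on the limit. We determine these constraints from the singular solutions of the membrane equation at the flat point, using the method of Kondratiev \cite{Kon}. The behavior of infinitesimal bendings near isolated flat points was studied earlier by Usmanov \cite{U} and by Efimov and Usmanov \cite{EU}. Section~\ref{sec:5} describes the optimal displacements.

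\section{Preliminaries}
\label{sec:2}

Let $\tilde S\subset\R^3$ be a connected, oriented, embedded $C^\infty$ surface with nonnegative principal curvatures. We suppose that it is of \emph{finite type}: no straight line has contact of infinite order with it. For a real analytic surface this only means that it contains no segment. The mid-surface $S\Subset\tilde S$ is a Lipschitz domain with nonempty boundary.

We write $\|\cdot\|$ for $L^2$ norms and $\|\cdot\|_s$ for $H^s$ norms. Constants $C$ do not depend on $h$.

Near a point $p$, the surface is the graph of a convex function $f(x,y)\ge0$ over its tangent plane, with $p$ at the origin. The following description of $f$ is essentially due to Schulz \cite{Sch}.

\begin{lemma}
\label{lem:2.1}
The function $f$ vanishes to the same order $m$ on all lines through the origin, with at most one exception. Take the exceptional line, if there is one, as the $y$-axis, and let $n\ge m$ be the order on the $y$-axis. Put
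$$\mu=m/n,\qquad \delta_t(x,y)=(tx,t^\mu y),\qquad f_t=t^{-m}f\circ\delta_t .$$
Then $f_t=P+O(t^{1/n})$ in $C^\infty_{loc}$ as $t\to0$, where $P$ is a convex polynomial with $P\circ\delta_t=t^mP$. The graph of $P$ is of finite type, and $P>0$, $\nabla^2P\neq0$ away from the origin. If $m<n$, then $P$ contains no monomial $x^{m-1}y^j$.
\end{lemma}

\begin{proof}
Let $m$ be the least order. With any two lines as axes, convexity gives $2f(x,y)\le f(2x,0)+f(0,2y)$. Hence at most one line has order above $m$, and $f\le C(|x|^m+|y|^n)$. All monomials $x^iy^j$ of the Taylor series therefore have $i+\mu j\ge m$, and the convergence follows.

The zero set of $P$ is convex and invariant under $\delta_t$. If $m=n$, it is $\{0\}$ by the definition of $m$. If $m<n$, it meets the axes only at $0$, and the convex hull of any orbit off the axes has interior points. So it is $\{0\}$ again. If the graph of $P$ contained a segment, $P$ would be affine and nonnegative, thus constant, on a line. This is impossible since $P\to\infty$ at infinity. Euler's identities for $P_x$, $P_y$ and $P$ show that $\nabla^2P=0$ implies $P=0$. Finally, if $m<n$, a monomial $x^{m-1}y^j$ would have $j\ge2$, and the nonnegative polynomial $P_{yy}$ would have odd degree in $x$.
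\end{proof}

We call $(m,n)$ the \emph{type} of $p$. Both numbers are even, and $p$ is flat exactly when $m\ge4$. By the lemma, flat points are isolated. We assume that the finite set $Z$ of flat points in $\bar S$ is nonempty and contained in $S$. After shrinking $\tilde S$, it has no other flat points.

\medskip
\noindent\textbf{The strain in graph coordinates.} Suppose that in some Cartesian coordinates a piece of $\tilde S$ is the graph of a convex function $f$. Set $A_f=\cof\nabla^2f$ and
$$L_fw=f_{yy}w_{xx}-2f_{xy}w_{xy}+f_{xx}w_{yy},\qquad a_f(w)=\int A_f\nabla w\cdot\nabla w .$$
We write $\nabla^2\!:\!g=\sum\partial_i\partial_jg_{ij}$ for a symmetric $2\times2$ matrix field $g$. The columns of $A_f$ are divergence free, so $L_fw=\mathrm{div}(A_f\nabla w)=\nabla^2\!:\!(wA_f)$.

Let $\Phi(x,y,s)=(x,y,f(x,y)+s)$ and $\BJ=\nabla\Phi$, so that $\det\BJ=1$. The field $\BV=\BJ^T\Bu\circ\Phi$ satisfies $V_3=u_3\circ\Phi$ and
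\begin{equation}
\label{2.1}
\BJ^T(\nabla\Bu\circ\Phi)\BJ=\nabla\BV-V_3\nabla^2f,
\end{equation}
where $\nabla^2f$ is bordered with zeros. Let $E$ be the symmetric part of this matrix and $E'$ its upper left $2\times2$ block. Elimination of $V_1$ and $V_2$ gives the exact identities
\begin{equation}
\label{2.2}
L_fV_3=-\nabla^2\!:\!\cof E',\qquad
\partial_sE_{ij}+\partial_i\partial_jV_3=\partial_iE_{j3}+\partial_jE_{i3}-E_{33}\,\partial_i\partial_jf\quad(i,j\le2).
\end{equation}
For a field $\BU$ on the surface, write $\BJ^T\BU=(\Bv,w)$, so that $w=U_3$. The membrane strain of $\BU$ is a tensor $\Upsilon(\BU)$ on $\tilde S$, and in these coordinates
\begin{equation}
\label{2.3}
\Upsilon(\BU)=e(\Bv)-w\nabla^2f,\qquad L_fw=-\nabla^2\!:\!\cof\Upsilon(\BU).
\end{equation}

\noindent\textbf{Magnification at a flat point.} Fix $p\in Z$ and the coordinates of Lemma~\ref{lem:2.1}. Degrees of homogeneity will refer to $\delta_t$. Put
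$$f_0=P,\qquad\rho=P^{1/m},\qquad B_r=\{\rho<r\},\qquad Q=1+\mu,\qquad d=m-2-2\mu .$$
The operator $L_P$ raises degrees by $d$. We have $d\ge0$, with equality only for $m=n=4$. Let $D_t=(\partial_x,t^{1-\mu}\partial_y)$, and let $D$ be its limit as $t\to0$:
$$D=(\partial_x,\partial_y)\quad\text{if }m=n,\qquad D=(\partial_x,0)\quad\text{if }m<n.$$
The expressions $D_t^2w$, $D^2w$, $D_t^2\!:\!g$ and $D^2\!:\!g$ are formed in the same way as $\nabla^2w$ and $\nabla^2\!:\!g$. The length scale and the exponent of $p$ are
\begin{equation}
\label{2.4}
t_p=h^{1/(d+4)},\qquad \gamma_p=2-\frac2{d+4},\qquad\text{so that}\quad (h/t_p)^2=h^{\gamma_p}.
\end{equation}
With $t=t_p$, we rescale deflections by $\CS w=ht^{Q/2-2}w\circ\delta_t$ and strains by $\CT g=t^{Q/2}g\circ\delta_t$. Then
\begin{equation}
\label{2.5}
\|\CT g\|=\|g\|,\qquad \|D_t^k\CS w\|=ht^{k-2}\|\nabla^kw\|\quad(k=0,1,2),\qquad a_{f_t}(\CS w)=h\,a_f(w),
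\end{equation}
and the equation $L_fw=\nabla^2\!:\!g$ becomes $L_{f_t}\CS w=D_t^2\!:\!\CT g$.

We need a second polynomial $q$. If $m=n$, set $q=0$. If $m<n$, let $\pi=\alpha(y)+x\beta(y)$ be determined near the origin by
$$\partial_x^{m-2}L_f\pi=\partial_x^{m-1}L_f\pi=0\ \text{ on }\{x=0\},\qquad \alpha(0)=\alpha'(0)=\beta(0)=0,\quad\beta'(0)=1 .$$
Since $L_f\pi=f_{xx}(\alpha''+x\beta'')-2f_{xy}\beta'$, this is a regular linear Cauchy problem for $(\alpha,\beta)$. Let $q$ be the homogeneous part of lowest degree in the Taylor series of $L_f\pi$, with $q=0$ if the series vanishes. It contains no monomials $x^{m-2}y^j$ or $x^{m-1}y^j$.

The function $\pi_t=t^{-Q}\pi\circ\delta_t$ solves the same Cauchy problem for $f_t$, and the solution for $P$ is $xy$. Hence $\pi_t\to xy$ and $L_{f_t}\pi_t\to-2P_{xy}$. Consequently
\begin{equation}
\label{2.6}
q=-2P_{xy}\quad\text{if }m<n\text{ and }P_{xy}\not\equiv0,\qquad\qquad \deg q\ge d+Q\quad\text{if }q\neq0 .
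\end{equation}

\begin{definition}
\label{def:2.2}
Let $\CA_p$ be the space of pairs $(w,g)$, where $w$ is a function and $g$ a symmetric matrix field, both in $C_c^\infty(\R^2)$, such that
$$L_Pw=D^2\!:\!g,\qquad \int_{\R^2}qw=0 .$$
The local Korn coefficient at $p$ is
\begin{equation}
\label{2.7}
\Lambda_p=\inf_{(w,g)\in\CA_p,\ w\neq0}\ \frac{\CE(w,g)}{2\|Dw\|^2},\qquad \CE(w,g)=\|g\|^2+\frac1{12}\|D^2w\|^2 .
\end{equation}
We denote by $\CX_p$ the space of pairs $(w,g)$ in $L^2(\R^2)$ for which there are $(w_k,g_k)\in\CA_p$ with $(D^2w_k,g_k)\to(D^2w,g)$ in $L^2(\R^2)$.
\end{definition}

The two terms of $\CE$ are the membrane energy and the bending energy.

\section{Main results}
\label{sec:3}

\begin{theorem}[Exact asymptotics of Korn's constant]
\label{th:3.1}
Let $S$ be a relatively compact Lipschitz domain, with nonempty boundary, in a $C^\infty$ surface of finite type with nonnegative principal curvatures. Suppose that the set $Z$ of flat points of $\bar S$ is nonempty and does not meet $\partial S$. Let $(m_p,n_p)$ be the type of $p\in Z$, and put
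$$\gamma_p=2-\frac{2}{m_p+2-2m_p/n_p},\qquad \gamma=\max_{p\in Z}\gamma_p,$$
$$Z_*=\{p\in Z:\gamma_p=\gamma\},\qquad \Lambda=\min_{p\in Z_*}\Lambda_p .$$
Then $0<\Lambda<\infty$ and
\begin{equation}
\label{3.1}
\lim_{h\to0}\frac{K(V^h)}{h^\gamma}=\Lambda .
\end{equation}
Equivalently, $\|\nabla\Bu\|^2\le(\Lambda^{-1}+o(1))h^{-\gamma}\|e(\Bu)\|^2$ for all $\Bu\in V^h$, and neither the exponent nor the coefficient can be improved.
\end{theorem}

The lower bound in (\ref{3.1}) comes from the next theorem, which describes all displacements of bounded energy.

\begin{theorem}[Compactness]
\label{th:3.2}
Under the same assumptions, let $h\to0$ along a sequence, and let $\Bu^h\in V^h$ satisfy $\|e(\Bu^h)\|^2\le h$. Then there are a subsequence and pairs $(w_p,g_p)\in\CX_p$, $p\in Z$, such that
\begin{equation}
\label{3.2}
\sum_{p\in Z}\CE(w_p,g_p)\le1,\qquad h^{\gamma-1}\|\nabla\Bu^h\|^2\to2\sum_{p\in Z_*}\|Dw_p\|^2 .
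\end{equation}
In the coordinates at $p$, the rescaled deflections $\CS\big(u_3^h\circ\Phi(\cdot,hs)\big)$ converge to $w_p$ in $L^2(B_R\times(-\frac12,\frac12))$ for every $R$.
\end{theorem}

We add three comments on the statement.

\begin{remark}
\label{rem:3.3}
Quadratic growth of both curvatures, as in \cite{H2}, gives $m=n=4$ and $\gamma=3/2$. More generally, $m=n$ gives the exponent $2-2/m$ announced in a remark in \cite{H2}. Theorem~\ref{th:3.1} also covers degenerate points such as $f=x^4+y^4$, where $\gamma=3/2$, and $f=x^4+y^6$, where $\gamma=11/7$.

It is necessary to avoid principal coordinates here. In a regular principal chart $(\theta,z)$, the Codazzi equation gives $|\partial_z\kappa_\theta|\le C|\kappa_z-\kappa_\theta|$. If both curvatures are $O(|x-p|^2)$, then $\kappa_\theta=O(|x-p|^3)$ on the $z$-line through $p$. So the chart assumed in \cite{H2} cannot exist at a point of quadratic growth. The exponent found there is nevertheless the correct one.
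\end{remark}

\begin{remark}
\label{rem:3.4}
The condition $\int qw=0$ can be omitted from (\ref{2.7}), except possibly when $P=ax^m+by^n$ with $n>3m$. Apart from that case, $\Lambda_p$ depends only on $P$. In no case does it depend on $\partial S$.
\end{remark}

\begin{remark}
\label{rem:3.5}
The finite type assumption cannot be dropped. If $S$ is elliptic except at one point, where $f$ vanishes to infinite order, then $K(V^h)=h^{2-o(1)}$ while $K(V^h)/h^2\to\infty$. Thus no power law holds.
\end{remark}

Remarks~\ref{rem:3.4} and~\ref{rem:3.5} are proved at the end of Section~\ref{sec:4}.

\section{Proof of main results}
\label{sec:4}

We first study the operator $L_f$ and characterize the space $\CX_p$. We then prove Theorem~\ref{th:3.2}, and finally construct the Ansatz.

At each flat point we fix two smooth cutoff functions. The first, $\chi$, equals $1$ on $B_1$ and has compact support in $B_2$. The second, $\omega$, equals $1$ on $\{1\le\rho\le2\}$ and has compact support in $\{1/2<\rho<4\}$. We set $\chi_r=\chi\circ\delta_{1/r}$ and $\omega_r=\omega\circ\delta_{1/r}$. Convolution with an even mollifier at scale $\eta$ in the plane is denoted by $\mathcal J_\eta$.

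\subsection{The membrane operator}

For a symmetric operator $T$, expansion of the double commutator gives
\begin{equation}
\label{4.1}
a_f(Tw)=-\langle L_fw,T^2w\rangle+\tfrac12\langle[T,[T,L_f]]w,w\rangle .
\end{equation}
If $T$ is multiplication by $\zeta$, the last term is $\int w^2A_f\nabla\zeta\cdot\nabla\zeta$.

We shall use H\"ormander's estimate \cite{Ho2,Ko}: \emph{if smooth vector fields $X_1,X_2$ and their iterated commutators span the plane at every point of a compact set, then there is $\epsilon>0$ such that $\|w\|_\epsilon\le C(\|X_1w\|+\|X_2w\|+\|w\|)$ for smooth $w$ supported in that set. The constants are stable under $C^\infty$-small perturbations of the fields.} The next lemma is a standard type of consequence, cf.\ \cite{OR}.

\begin{lemma}
\label{lem:4.1}
Let $O'\Subset O\subset\R^2$ be open. Let $f$ range over a compact subset of $C^\infty(O)$ consisting of locally convex functions whose graphs are of finite type and have no flat points. Then there is $\epsilon\in(0,1)$ such that, uniformly in $f$,
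\begin{align}
\label{4.2}
\|w\|_\epsilon^2&\le C(a_f(w)+\|w\|^2),&& w\in C_c^\infty(O'),\\
\label{4.3}
\|\zeta w\|_{s+\epsilon}&\le C(\|\zeta'L_fw\|_s+\|\zeta'w\|_{s'}),&& w\in\mathcal D'(O).
\end{align}
Here $s,s'\in\R$ and $\zeta,\zeta'\in C_c^\infty(O')$, with $\zeta'=1$ near $\supp\zeta$.
\end{lemma}

In particular, the lemma applies to the family $\{f_t:0\le t\le t_0\}$ on any fixed annulus.

\begin{proof}
Let $X_1,X_2$ be the columns of $A_f$, and let $\kappa=\det\nabla^2f=\det(X_1,X_2)$. At a given point one of them, say $X_1$, is nonzero. We have $X_1f_x=\kappa$ and $X_1f_y=0$.

Suppose that $\kappa$ vanishes to infinite order along the integral curve of $X_1$. Then $\nabla f$ is constant to infinite order along the curve, and the lifted curve has contact of infinite order with the tangent plane. This contradicts Lemma~\ref{lem:2.1}. Therefore
\begin{equation}
\label{4.4}
X_1^k\kappa\neq0\quad\text{at the given point, for some }k\ge0 .
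\end{equation}
Since $\mathrm{div}X_1=0$, we have $X_1^k\kappa=\det(X_1,(\mathrm{ad}X_1)^kX_2)$, so H\"ormander's estimate applies. Together with $|A_f\nabla w|^2\le CA_f\nabla w\cdot\nabla w$, it gives (\ref{4.2}).

Now take $T=\zeta(1-\Delta)^{s/2}\mathcal J_\eta\zeta$ in (\ref{4.1}). The double commutator has order $2s$, uniformly in $\eta$ and $f$. We apply (\ref{4.2}) to $Tw$ and let $\eta\to0$ to get
$\|\zeta^2w\|_{s+\epsilon}\le C(\|\zeta'L_fw\|_s+\|\zeta'w\|_s)$. Iteration with nested cutoffs gives (\ref{4.3}).
\end{proof}

Unique continuation for degenerate elliptic equations in the plane goes back to Watanabe \cite{W}. We include a proof of the case that we need.

\begin{lemma}
\label{lem:4.2}
Let $f$ be as in Lemma~\ref{lem:4.1}, with $O$ connected. If $L_fw=0$ in $O$ and $w$ vanishes on a nonempty open set, then $w=0$.
\end{lemma}

\begin{proof}
By (\ref{4.3}), $w$ is smooth. Suppose that the boundary $Y$ of $\supp w$ in $O$ is nonempty. By unique continuation for elliptic equations, $\kappa=0$ on $Y$. In an open set that meets $Y$ and on which, say, $X_1\ne0$, choose a point of $Y$ where the least $k\ge1$ in (\ref{4.4}) is minimal. Near this point, $Y$ lies in the smooth arc $\{X_1^{k-1}\kappa=0\}$, which is transversal to $X_1$. Each side of the arc lies either inside or outside $\supp w$, and both cases must occur. Hence $Y$ coincides locally with the arc, and $\kappa$ vanishes on it to order exactly $k$.

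Let $\eta$ be a defining function of the arc, with $w=0$ for $\eta\le0$. Since $X_1\eta\neq0$ and $A_f\ge0$, we have $A_f\nabla\eta\cdot\nabla\eta>0$. Choose a second coordinate $\xi$, zero at our point and constant along the field $A_f\nabla\eta$. The equation becomes
$$Lw:=\partial_\eta(a\,\partial_\eta w)+\partial_\xi(\eta^kb\,\partial_\xi w)=0,$$
with $a,b$ smooth and positive. By scaling $\xi$ we arrange that $a(0)=b(0)$.

On $G=\{0<\eta<\delta^2-\xi^2\}$ put $\varphi=\log((\delta^2-\xi^2)/\eta)$. Around $(\xi_0,\eta_0)\in G$ use the variables $\xi'=(\xi-\xi_0)\eta_0^{-1-k/2}\in(-1,1)$ and $\eta'=\eta/\eta_0\in(\frac12,2)$. In this box, as $\delta\to0$, the operator $\eta_0^2L/a(0)$ tends smoothly to the Laplacian, and $\varphi$ tends smoothly to $-\log\eta'$ up to an additive constant. The convergence is uniform in the box.

The weight $-\log\eta'$ is strongly pseudoconvex for the Laplacian. For small $\delta$, the elliptic Carleman estimate \cite[Chapter VIII]{Ho1} thus holds in all the boxes with one constant:
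$$\tau\int e^{2\tau\varphi}\big(|\eta v_\eta|^2+|\eta^{1+k/2}v_\xi|^2+v^2\big)\le C\int e^{2\tau\varphi}|\eta^2Lv|^2,\qquad\tau\ge\tau_0 .$$
A partition of unity adapted to the boxes extends it to all $v\in C_c^\infty(G)$, since the commutator terms are absorbed for large $\tau$.

Let $\zeta$ be smooth, with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. As $w$ vanishes to infinite order on $\{\eta=0\}$, the estimate holds by approximation for $v=\zeta(\varphi)w$. Here $Lv$ is supported in $\{\varphi\le2\}$. Letting $\tau\to\infty$, we get $w=0$ on $\{\varphi>2\}$. So $w$ vanishes near the chosen point of $Y$, a contradiction.
\end{proof}

We now turn to a neighborhood of a flat point.

\begin{lemma}
\label{lem:4.3}
There is $r_0>0$ such that $\int\rho^dw^2\le Ca_f(w)$ for all $w\in C_c^\infty(B_{r_0})$.
\end{lemma}

\begin{proof}
Let $\mathsf m(R)$ be the root mean square of $w$ over $\{R<\rho<2R\}$, and let $\mathsf a(R)^2$ be the contribution of $\{R/2<\rho<8R\}$ to $a_f(w)$. We claim that for each $\eta>0$ there are $C$ and $r_0$ such that
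$$\mathsf m(R)\le\mathsf m(2R)+\eta\sum_{i=-1}^2\mathsf m(2^iR)+CR^{-(d+Q)/2}\mathsf a(R),\qquad R\le r_0 .$$
Otherwise, rescaling gives $R_k\to0$ and functions $w_k$ of norm one in $L^2(\{1/2<\rho<8\})$ whose energies $a_{f_{R_k}}$ on this annulus tend to zero, and for which $\mathsf m(1)-\mathsf m(2)\ge c\eta$. By (\ref{4.2}), a subsequence converges in $L^2_{loc}$. The limit is annihilated by the columns of $A_P$ and by their commutators. It is therefore constant, which is a contradiction.

Multiply the claimed inequality by $R^{(d+Q)/2}$ and take $\ell^2$ norms over $R=2^{-j}r_0$. The first two terms on the right contribute at most $2^{-(d+Q)/2}+C'\eta$ times the left side, with $C'$ independent of $\eta$. For small $\eta$ they are absorbed.
\end{proof}

The map $(\tau,\theta)\mapsto\delta_{e^\tau}\theta$ identifies $\R^2\setminus0$ with the cylinder $\R\times\Gamma$, where $\Gamma=\{P=1\}$. Let $\CH^{s,\lambda}$ be the space of $\phi$ with $\rho^{-\lambda}\phi\in H^s(\R\times\Gamma)$. Its squared norm is equivalent to
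$$\sum_{j\in\mathbb Z}2^{-2j\lambda}\|\omega\cdot(\phi\circ\delta_{2^j})\|_s^2 .$$
A \emph{power function} of degree $z\in\mathbb C$ is a finite sum $\rho^z\sum_k\varphi_k(\theta)\log^k\rho$ with $\varphi_k\in C^\infty(\Gamma)$. Two exponents will be important:
$$\lambda_0=-\frac{d+Q}2,\qquad \lambda_*=2-\frac Q2 .$$
The space $\CH^{0,\lambda_0}$ is $L^2(\rho^d\,dx\,dy)$. If $\psi$ is a power function of degree $z$ with $\re z<\lambda_*$, then $D^2\psi$ is square integrable at infinity.

\begin{lemma}
\label{lem:4.4}
There is a locally finite set $\Sigma\subset\R$ for which the following holds on $\R^2\setminus0$.
\begin{itemize}
\item[(i)] Let $\lambda_1,\lambda_2\notin\Sigma$, $\phi\in\CH^{s,\lambda_1}$ and $L_P\phi\in\CH^{s,\lambda_1+d}\cap\CH^{s,\lambda_2+d}$. Then $\phi-\psi\in\CH^{s,\lambda_2}$, where $\psi$ lies in a finite dimensional space, determined by $\lambda_1$ and $\lambda_2$, of sums of power functions annihilated by $L_P$. Both $\psi$ and $\phi-\psi$ depend linearly and continuously on $L_P\phi$.
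\item[(ii)] Every power function of degree $z+d$ equals $L_P\psi$ for some power function $\psi$ of degree $z$.
\end{itemize}
\end{lemma}

\begin{proof}
We follow \cite{Kon}, with Lemma~\ref{lem:4.1} in place of ellipticity. Define operators on $\Gamma$ by $\CL(z)\varphi=\rho^{-z-d}L_P(\rho^z\varphi)$. Lebesgue measure has the form $\rho^Qd\tau\,d\theta$, and the formal adjoint of $\CL(z)$ in $L^2(d\theta)$ is $\CL(-\bar z-d-Q)$.

Let $\mathcal V$ be the domain of the closure of the form $\int_\Gamma(|A_P^{1/2}\nabla\varphi|^2+|\varphi|^2)\,d\theta$, where $\varphi$ is extended with degree zero. By (\ref{4.2}), $\mathcal V$ embeds compactly in $L^2(\Gamma)$. We have $\nabla(\rho^z\varphi)=\rho^z(\nabla\varphi+z\varphi\nabla\log\rho)$. By the Cauchy--Schwarz inequality, $-\CL(z)\colon\mathcal V\to\mathcal V^*$ therefore differs from the Riesz isomorphism by a compact operator, which is polynomial in $z$.

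Put $\|\varphi\|_{s,z}=\|(1+|\im z|^2-\partial_\theta^2)^{s/2}\varphi\|$. Applying (\ref{4.3}) to $\rho^z\varphi$, we get in every vertical strip
$$\|\varphi\|_{s+\epsilon,z}\le C(\|\CL(z)\varphi\|_{s,z}+\|\varphi\|_{s,z}).$$
For large $|\im z|$ the last term is absorbed. Then $\CL(z)$ is invertible, and its inverse is uniformly bounded in the norm $\|\cdot\|_{s,z}$. By the analytic Fredholm theorem, $\CL(z)^{-1}$ is meromorphic, with finitely many poles in each strip and with polar parts of finite rank. It acts on $H^s(\Gamma)$ for $s\ge0$ by (\ref{4.3}), and for $s<0$ by duality.

Let $\Sigma$ consist of the real parts of the poles. For $\lambda\notin\Sigma$ and $F\in\CH^{s,\lambda+d}$, the Laplace transform in $\tau$ on the line $\re z=\lambda$ shows that $L_P\phi=F$ has exactly one solution in $\CH^{s,\lambda}$, and that it depends continuously on $F$. Moving the line from $\lambda_1$ to $\lambda_2$ changes the solution by the residues between the lines. This proves (i). For (ii), a solution with right side $\rho^{z+d}\varphi\log^k\rho$ is the residue at $z'=z$ of $k!\,(z'-z)^{-k-1}\rho^{z'}\CL(z')^{-1}\varphi$.
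\end{proof}

Fix a small $r$, with $8r\le r_0$, such that the pieces of surface over the sets $B_{8r}$ are disjoint and compactly contained in $S$. Fix also a compact neighborhood $S_1\ne\tilde S$ of $\bar S$. For $p\in Z$, let $\CF_p$ be the closure of $C_c^\infty(B_{2r}\setminus0)$ in $\CH^{N,N}$, where $N$ is a large fixed integer.

The next lemma carries the effect of the clamped edge to the flat points. Its second step is a compactness and uniqueness argument, of the kind used for shells in \cite{CY}.

\begin{lemma}
\label{lem:4.5}
Let $\zeta\in C_c^\infty(\tilde S\setminus Z)$. Every smooth field $\BU$ on $\tilde S$ with support in $S_1$ satisfies
\begin{equation}
\label{4.5}
\|\zeta\BU\|_{-2}+\sum_{p\in Z}\|U_3\|_{\CF_p^*}\le C\|\Upsilon(\BU)\|,
\end{equation}
where in each summand $U_3$ refers to the coordinates at $p$.
\end{lemma}

\begin{proof}
We may assume that $\zeta=1$ on $S_1$ outside the pieces over the sets $B_r$.

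\emph{Step 1.} Let $F\in\CF_p$. Lemma~\ref{lem:4.3} and the Riesz representation theorem give a solution $\phi\in\CH^{0,\lambda_0}$ of $L_f\phi=F$ in $B_{8r}\setminus0$, linear and bounded in $F$. Apply (\ref{4.3}) to the functions $f_t$ on rescaled dyadic annuli. This shows that $\phi'=\chi_{3r}\phi\in\CH^{N,\lambda_0}$ and $L_f\phi'=F+F'$, where $F'$ is supported in $\{3r\le\rho\le6r\}$ and $\|F'\|_N\le C\|F\|_{\CF_p}$.

Suppose that $\phi'\in\CH^{s,\lambda}$ with $s\le N$ and $\lambda\le2$. By Lemma~\ref{lem:2.1},
$$L_P\phi'=F+F'-L_{f-P}\phi'\in\CH^{s-2,\lambda+d+1/n}.$$
Since the supports are bounded, the same inclusions hold with any smaller $\lambda$. By Lemma~\ref{lem:4.4}(i), $\phi'\in\CH^{s-2,\lambda+1/(2n)}$ provided that $F$ satisfies finitely many continuous linear conditions.

For $N$ large we can repeat this until $\phi'\in\CH^{2,2}$. Then $\phi'$ is a limit in $H^2(\R^2)$ of functions in $C_c^\infty(B_{8r}\setminus0)$, and we may test (\ref{2.3}) with it. Hence
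\begin{equation}
\label{4.6}
\Big|\int U_3F\Big|\le C\big(\|\Upsilon(\BU)\|+\|\zeta\BU\|_{-2}\big)\|F\|_{\CF_p}
\end{equation}
for all $F$ in a closed subspace of finite codimension in $\CF_p$.

\emph{Step 2.} Suppose that $\|\Upsilon(\BU_k)\|\to0$ while the left side of (\ref{4.5}) equals one. Near a flat point write $\BJ^T\BU_k=(\Bv_k,w_k)$. The functions $w_k$ are bounded in $\mathcal D'(B_{2r}\setminus0)$. By (\ref{2.3}) so are the fields $e(\Bv_k)$, and hence the second derivatives of $\Bv_k$. As $\Bv_k$ is bounded in $\mathcal D'(\{r<\rho<2r\})$, it is bounded in $\mathcal D'(B_{2r}\setminus0)$.

Thus a subsequence of $\BU_k$ converges in $\mathcal D'(\tilde S\setminus Z)$. The limit $\BU$ has $\Upsilon(\BU)=0$ and vanishes outside $S_1$. Near any point, the surface is a convex graph in three linearly independent directions, and (\ref{2.3}) applies to the component of $\BU$ in each of them. Since $\tilde S\setminus Z$ is connected, Lemma~\ref{lem:4.2} gives $\BU=0$.

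Locally, then, $\BU_k\to0$ in some $H^{s'}$, and (\ref{4.3}) with $s=-2$ gives $\|\zeta\BU_k\|_{-2}\to0$. By density, $w_k\to0$ weakly in $\CF_p^*$. By (\ref{4.6}), the convergence is in norm on a subspace of finite codimension, and so on all of $\CF_p$. This contradicts the normalization.
\end{proof}

\subsection{The limit problem}

Fix $p\in Z$. When $m<n$ we need a way to produce admissible pairs. Write $P_{xx}=c_0x^{m-2}+\cdots$. Choose $b_0,b_1\in C_c^\infty(\R)$ with $\int x^{m-2+i}b_i\,dx=1/c_0$ and with all other moments zero up to a sufficiently high order. By Lemma~\ref{lem:2.1} and the definition of $q$,
\begin{equation}
\label{4.7}
\int x^jP_{xx}b_i\,dx=\begin{cases}1,&i=j,\\0,&i\neq j,\end{cases}\qquad\int P_{xy}b_i\,dx=\int qb_i\,dx=0\qquad(i,j=0,1).
\end{equation}
Fix also $0\le b\in C_c^\infty(\R)$ with $\int b=1$.

\begin{lemma}
\label{lem:4.6}
Let $m<n$ and $w\in C_c^\infty(\R\times I)$, where $I\supset\supp b$ is a bounded open interval. For small $t\ge0$ there are unique $a_0,a_1\in C_c^\infty(I)$ and $\ell_t(w)\in\R$ such that $w^t=w+b_0(x)a_0(y)+b_1(x)a_1(y)$ satisfies
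\begin{equation}
\label{4.8}
\int L_{f_t}w^t\,dx=0,\qquad\int xL_{f_t}w^t\,dx=\ell_t(w)b'(y).
\end{equation}
They are linear in $w$. Moreover $w^t\to w^0$ in $C_c^\infty$ as $t\to0$, and $\ell_0(w)=2\int P_{xy}w$.
\end{lemma}

\begin{proof}
Put $\xi_j(y)=\int x^j(f_t)_{xx}w^t\,dx$ and $k(y)=\int(f_t)_{xy}w^t\,dx$. The two integrals in (\ref{4.8}) are $\xi_0''$ and $\xi_1''+2k'$. So (\ref{4.8}) means that $\xi_0=0$ and $\xi_1'+2k=\ell_tb$.

By (\ref{4.7}), for each $y\in I$ the map $(a_0,a_1)\mapsto(\xi_0,\xi_1)$ is affine, with matrix close to the identity. We may thus set $\xi_0=0$ and take $\xi_1$ as the unknown. Then $k=c_t\xi_1+k_t$, where $c_t\to0$ smoothly and $k_t\to\int P_{xy}w\,dx$ in $C_c^\infty(I)$. The equation $\xi_1'+2c_t\xi_1=\ell_tb-2k_t$ has a compactly supported solution exactly when $\int e^{2\int c_t}(\ell_tb-2k_t)\,dy=0$. This determines $\ell_t$, and the assertions follow.
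\end{proof}

If $\int qw=0$, then $\ell_0(w)=0$ by (\ref{2.6}). Two integrations in $x$ then give a $g$ with $(w^0,g)\in\CA_p$. Taking $w$ supported away from $(\supp b_0\cup\supp b_1)\times\R$, we see that $\Lambda_p<\infty$. For $m=n$ this is clear, since $(w,wA_P)\in\CA_p$ for every test function $w$.

We record a form of (\ref{4.1}) for rough functions. Suppose that $\phi,D^2\phi,G,M\in L^2_{loc}$ and $L_P\phi+D^2\!:\!M=G$. Let $T=\zeta\mathcal J_\eta\zeta$ with $\zeta\in C_c^\infty$. As $\eta\to0$, we have $T\phi\to\zeta^2\phi$ and $T^2\phi\to\zeta^4\phi$ in $L^2$, together with their derivatives $D^2$. The double commutator is uniformly bounded on $L^2$ and converges on smooth functions. Hence
\begin{equation}
\label{4.9}
\lim_{\eta\to0}a_P(T\phi)=\int\Big(M\!:\!D^2(\zeta^4\phi)-G\zeta^4\phi+\phi^2A_P\nabla\zeta^2\cdot\nabla\zeta^2\Big).
\end{equation}
For $\zeta=\chi_R$ or $\zeta=\omega_R$ with $R\ge1$, the last integrand is at most $C\rho^d\phi^2$. Also, by interpolation, $\|D^2(\zeta^4\phi)\|\le C(\|D^2\phi\|+\|\phi\|)$, with the norms on the right taken over $\supp\zeta$.

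\begin{lemma}
\label{lem:4.7}
Let $\sigma,M\in L^2(\R^2)$ be symmetric matrix fields such that $\int(\sigma\!:\!g+M\!:\!D^2w)=0$ for all $(w,g)\in\CA_p$. Then there are $\phi$ and $c\in\R$ with
\begin{equation}
\label{4.10}
\sigma=D^2\phi,\qquad L_P\phi+D^2\!:\!M=cq .
\end{equation}
They can be chosen so that $\phi=\phi^0+(1-\chi)\psi$, where $(1+\rho)^{d/2}\phi^0$ and $D^2\phi^0$ are in $L^2$, and $\psi$ is a finite sum of power functions whose degrees have real part below $\lambda_*$, with $L_P\psi=cq$.
\end{lemma}

\begin{proof}
\emph{Step 1. We solve (\ref{4.10}) with $\|\phi\|_{L^2(B_R)}$ growing at most polynomially in $R$.}

Let $m=n$. Testing with the pairs $(0,\cof e(\Bv))$ shows that $\sigma$ is curl free, so $\sigma=\nabla^2\phi$. Testing with $(w,wA_P)$ gives the equation. The growth bound follows from Poincar\'e's inequality.

Let $m<n$. The entries $g_{12}$ and $g_{22}$ are unconstrained, so only $\sigma_{11}$ can be nonzero. Put
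$$\phi=\int_0^x(x-x')\sigma_{11}(x',y)\,dx'+\alpha_0(y)+x\alpha_1(y),\qquad\Theta=L_P\phi+D^2\!:\!M .$$
By (\ref{4.7}), $\int b_i\Theta\,dx$ equals $\alpha_i''$ plus derivatives, of order at most two, of given $L^2_{loc}$ functions of polynomial growth. We can therefore choose $\alpha_0,\alpha_1\in L^2_{loc}$ of polynomial growth so that $\int b_i\Theta\,dx=0$ for $i=0,1$. If now $w$ is a test function with $\int qw=0$, then $\langle\Theta,w\rangle=\langle\Theta,w^0\rangle=0$ by the hypothesis. Hence $\Theta=cq$.

\emph{Step 2. We expand $\phi$ at infinity.}

By Lemma~\ref{lem:4.4}(ii) there is a power function $\psi_q$ with $L_P\psi_q=q$. The function $\phi'=(1-\chi)(\phi-c\psi_q)$ lies in $\CH^{0,\lambda}$ for large $\lambda$. Furthermore $L_P\phi'\in\CH^{-2,\lambda+d}$ whenever $\lambda+d\ge-Q/2-2$, and so for all $\lambda$ near $\lambda_0$. Lemma~\ref{lem:4.4}(i) gives a finite sum $\psi$ of power functions, which we may take to be real, such that
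\begin{equation}
\label{4.11}
L_P\psi=cq,\qquad(1-\chi)(\phi-\psi)\in\CH^{-2,\lambda_0}.
\end{equation}

Since $D^2\phi\in L^2$, it follows that $(1-\chi)D^2\psi\in\CH^{-4,-Q/2}$. Let $\psi_+$ be the sum of the terms of $\psi$ whose degrees have real part at least $\lambda_*$. An exponential polynomial in $\tau$ is square integrable at $+\infty$ only if all its exponents have negative real part. Hence $D^2\psi_+=0$ on $\R^2\setminus0$.

Thus $\psi_+$ is affine on horizontal lines. Being determined by its values at $x=1$ and $x=2$, it extends smoothly to the origin. Comparing degrees, we see that $L_P\psi_+=c'q$ with $c'\in\{0,c\}$. We replace $\phi,\psi,c$ by $\phi-\psi_+$, $\psi-\psi_+$, $c-c'$. This preserves (\ref{4.10}) and (\ref{4.11}). Now $\phi^0=\phi-(1-\chi)\psi$ satisfies $D^2\phi^0\in L^2$ and
\begin{equation}
\label{4.12}
L_P\phi^0+D^2\!:\!M=G,\qquad G=c\chi q+[L_P,\chi]\psi\in C_c^\infty(B_2).
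\end{equation}

\emph{Step 3. We improve (\ref{4.11}) to a weighted $L^2$ bound.}

For $R=2^j\ge4$ put
$$\mathsf m_j=R^{d/2}\|\phi^0\|_{L^2(\{R<\rho<2R\})},\qquad\phi_j=R^{(d+Q)/2}\omega^2\cdot(\phi^0\circ\delta_R).$$
By (\ref{4.9}) with $\zeta=\omega_R$, and by (\ref{4.2}),
$$\|\phi_j\|_\epsilon\le C(\mathsf m_{j-1}+\mathsf m_j+\mathsf m_{j+1})+c_j .$$
Here $(c_j)\in\ell^2$ comes from the norms of $M$ and $D^2\phi^0$ on the annuli. By (\ref{4.11}), the sequence $\|\phi_j\|_{-2}$ is in $\ell^2$. Since $\mathsf m_j\le\|\phi_j\|$, interpolation gives, for every $\eta>0$,
$$\mathsf m_j\le\eta(\mathsf m_{j-1}+\mathsf m_j+\mathsf m_{j+1})+c_j',\qquad(c_j')\in\ell^2 .$$
We set $\mathsf m_j=0$ for $j<2$ and enlarge $c_2'$, so that this holds for all $j\in\mathbb Z$. We know that $\mathsf m_j\le C2^{kj}$ for some $k\ge0$. Choose $3\eta2^k<1$ and iterate the inequality. The remainder tends to zero for each $j$, and we obtain $\|\mathsf m\|_{\ell^2}\le(1-3\eta)^{-1}\|c'\|_{\ell^2}$.
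\end{proof}

\begin{lemma}
\label{lem:4.8}
Suppose that $(1+\rho)^{d/2}w$, $D^2w$ and $g$ are in $L^2(\R^2)$, and that $L_Pw=D^2\!:\!g$. Suppose also that
\begin{equation}
\label{4.13}
\int g\!:\!D^2\big((1-\chi)\psi\big)+\int w\big(c\chi q+[L_P,\chi]\psi\big)=0
\end{equation}
whenever $\psi$ is a power function of degree $z$, with $\re z<\lambda_*$ and $L_P\psi=cq$. Then $(w,g)\in\CX_p$.
\end{lemma}

\begin{proof}
It suffices to show that $\int(\sigma\!:\!g+M\!:\!D^2w)=0$ for all $\sigma,M$ as in Lemma~\ref{lem:4.7}. Apply (\ref{4.9}) with $\zeta=\chi_R$ and let $R\to\infty$. This gives $w_k,\phi_k\in C_c^\infty$ that converge to $w,\phi^0$ in $L^2$ together with their derivatives $D^2$, and that have bounded energies $a_P$. Let $Y,Y'$ be weak limits of $A_P^{1/2}\nabla w_k$ and $A_P^{1/2}\nabla\phi_k$.

In $-\int A_P\nabla w_k\cdot\nabla\phi_l$ we pass to the limit in $k$ and $l$, in both orders. Using (\ref{4.12}), we get
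$$\int g\!:\!D^2\phi^0=-\int Y\cdot Y'=\int(Gw-M\!:\!D^2w).$$
Therefore $\int(\sigma\!:\!g+M\!:\!D^2w)=\int g\!:\!D^2((1-\chi)\psi)+\int Gw$. This vanishes by (\ref{4.13}), applied to each term of $\psi$.
\end{proof}

\subsection{The Ansatz free lower bound}

\begin{proof}[Proof of Theorem~\ref{th:3.2}]
We omit the superscript $h$ and pass to subsequences without mention.

\emph{Step 1. Reduction to the mid-surface.} We smooth at the scale of the thickness, in the spirit of \cite{FJM}. Extend $\Bu$ by zero across the thin face. Let $\tilde\Bu$ be its convolution in $\R^3$ with a mollifier of radius $h/4$, and let $\BU=\tilde\Bu|_{\tilde S}$. This field is supported in $S_1$.

Convolution commutes with $e$, and the second derivatives of a field are combinations of first derivatives of its strain. Hence $e(\tilde\Bu)$ and $h\nabla^2\tilde\Bu$ are bounded in $L^2(\tilde S)$. With Poincar\'e's inequality we obtain
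\begin{equation}
\label{4.14}
\|\Upsilon(\BU)\|\le C,\qquad\|\BU\|_2+\|\nabla\tilde\Bu\|_{L^2(\tilde S)}\le C/h .
\end{equation}

Cover the shell, with bounded overlap, by pieces that are uniformly bi-Lipschitz images of a cube of side $h$. On each piece, Korn's inequality approximates $\nabla\Bu$ by a constant matrix, and Poincar\'e's inequality approximates $\Bu$ by a constant vector. The mollified fields are approximated by the same constants. Let $\Pi$ be the nearest point projection onto $\tilde S$. Summation over the pieces gives
\begin{equation}
\label{4.15}
\|\nabla\Bu-\nabla\tilde\Bu\circ\Pi\|^2\le C\|e(\Bu)\|^2\le Ch
\end{equation}
and, in the coordinates at each flat point,
\begin{equation}
\label{4.16}
\frac1h\int_{B_{2r}}\int_{-h/2}^{h/2}|\Bu\circ\Phi-\BU|^2\le Ch\|\nabla\Bu\|^2\le C .
\end{equation}
The last inequality follows from (\ref{4.14}) and (\ref{4.15}).

\emph{Step 2. Away from the flat points.} Let $O\Subset\tilde S\setminus Z$ be open. Suppose that $\|\BU\|\le Ch^{-\nu}$ on compact subsets of $O$, for some $\nu\ge1/2$. This holds with $\nu=1$. In a graph chart, let $\zeta$ be a cutoff supported in $O$. Then (\ref{4.1}), (\ref{2.3}) and (\ref{4.14}) give $a_f(\zeta U_3)\le Ch^{-1}+Ch^{-2\nu}$, so $\|\zeta U_3\|_\epsilon\le Ch^{-\nu}$ by (\ref{4.2}).

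On the other hand, $\|\zeta U_3\|_{-2}\le C$ by Lemma~\ref{lem:4.5}. Interpolating, and using three independent directions, we improve $\nu$ to $2\nu/(2+\epsilon)$. After finitely many steps $\nu<1/2$. Now interpolate with the $H^2$ bound in (\ref{4.14}), and note that $\nabla\tilde\Bu$ is controlled pointwise by $e(\tilde\Bu)$ and the tangential derivatives of $\BU$. We conclude that for every $O\Subset\tilde S\setminus Z$,
\begin{equation}
\label{4.17}
\|\BU\|_{L^2(O)}^2=o(h^{-1}),\qquad\|\nabla\tilde\Bu\|_{L^2(O)}^2=o(h^{-3/2}).
\end{equation}

\emph{Step 3. Convergence of the deflection.} Fix $p\in Z$, and put $t=t_p$ and $W=\CS(\chi_rU_3)$. By (\ref{4.1}), (\ref{2.3}), (\ref{4.14}) and (\ref{4.17}), we have $a_f(\chi_rU_3)\le C/h$. Then (\ref{2.5}) and Lemma~\ref{lem:4.3} give
\begin{equation}
\label{4.18}
\|D_t^2W\|^2+a_{f_t}(W)+\int\rho^dW^2\le C .
\end{equation}
By (\ref{4.2}), $W$ converges to some $w$ in $L^2_{loc}(\R^2\setminus0)$. On each horizontal line,
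$$\sup_{|x|\le1}W^2\le C\Big(\int_1^2W^2\,dx+\int W_{xx}^2\,dx\Big).$$
So the integral of $W^2$ over $\{|x|<\eta,\ |y|<1\}$ is at most $C\eta$, and $W\to w$ in $L^2_{loc}(\R^2)$. Also $(1+\rho)^{d/2}w\in L^2$, and $D_t^2W\rightharpoonup D^2w$ in $L^2$. We claim that
\begin{equation}
\label{4.19}
D_tW\to Dw\quad\text{strongly in }L^2(\R^2).
\end{equation}

If $d>0$, then (\ref{4.18}) gives $W\to w$ in $L^2(\R^2)$. Hence $\|D_tW\|^2=-\int W\,\mathrm{tr}D_t^2W\to\|Dw\|^2$, which proves the claim.

If $d=0$, then $D_t=\nabla$, and the convergence is locally strong by Rellich's theorem. For $1\le R\le2r/t$ put $W_R=R\,\omega\cdot(W\circ\delta_R)$. By (\ref{4.2}) and (\ref{4.18}), $\|W_R\|_\epsilon\le C$ and $\|W_R\|_2\le CR^2$. Thus
$$\|\nabla W\|_{L^2(\{R<\rho<2R\})}\le R^{-1}\|W_R\|_1\le CR^{-\epsilon/(2-\epsilon)} .$$
The tails are therefore uniformly small, and (\ref{4.19}) follows.

\emph{Step 4. Convergence of the gradient.} Apply (\ref{2.1}) to $\tilde\Bu$ at $s=0$, and write $\BJ^T\BU=(\Bv,U_3)$. The upper left block is $\nabla\Bv-U_3\nabla^2f$. By Korn's inequality for $\chi_r\Bv$, together with (\ref{2.3}) and (\ref{4.17}), its norm in $L^2(B_r)$ is at most
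$$C\big(1+\|\chi_rU_3\|+h^{-1/2}\big)\le C\big(t^2/h+h^{-1/2}\big)=o(t/h).$$
The entries $(3,i)$ for $i\le2$ equal $\partial_iU_3$, and the symmetric part of the matrix is bounded in $L^2$. Since $\BJ\circ\delta_t$ tends boundedly to the identity, (\ref{4.19}) yields
\begin{equation}
\label{4.20}
\frac ht\,\CT\big(\mathbf 1_{B_r}\nabla\tilde\Bu\circ\Phi(\cdot,0)\big)\to\Be_3\otimes Dw-Dw\otimes\Be_3\quad\text{in }L^2(\R^2).
\end{equation}
As $\gamma\ge3/2$, the second assertion in (\ref{3.2}) follows from (\ref{2.4}), (\ref{4.15}), (\ref{4.17}) and (\ref{4.20}), with $w_p=w$. The convergence of the rescaled deflections follows from (\ref{4.16}) and (\ref{2.5}), because $h/t^2\to0$.

\emph{Step 5. The energy.} We return to the original field $\Bu$ and its strain $E$. The fields $\CT(E(\cdot,hs))$ on $B_{2r/t}\times(-\frac12,\frac12)$, extended by zero, converge weakly in $L^2$ to some $E^0$. By lower semicontinuity on bounded sets, the sum of $\|E^0\|^2$ over all flat points is at most one.

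Rescale the identities (\ref{2.2}). The terms on the right of the second identity acquire a factor $h/t$ or $h$, so they tend to zero as distributions. In the limit,
$$L_Pw=-D^2\!:\!\cof(E^0)',\qquad\partial_s(E^0)'=-D^2w .$$
Hence $(E^0)'=-\cof g-sD^2w$, where $g=g_p$ does not depend on $s$ and $L_Pw=D^2\!:\!g$. Integration in $s$ gives $\|E^0\|^2\ge\CE(w,g)$. This proves the first assertion in (\ref{3.2}).

\emph{Step 6. The constraints.} It remains to verify (\ref{4.13}). Let $\bar w$ and $\bar g$ be the averages of $V_3$ and $-\cof E'$ over $|s|<h/2$, restricted to $B_{2r}$. Then $L_f\bar w=\nabla^2\!:\!\bar g$ in $B_{2r}$. Moreover $\CS\bar w\to w$ in $L^2_{loc}$ and $\CT\bar g\rightharpoonup g$ in $L^2$. By Lemma~\ref{lem:4.5} and (\ref{4.16}),
\begin{equation}
\label{4.21}
\|\bar w\|_{\CF_p^*}\le C .
\end{equation}

Let $\psi$, $z$ and $c$ be as in Lemma~\ref{lem:4.8}. If $cq=0$, we take $c=0$ and ignore the terms containing $\pi$. For $\nu=0,\frac1n,\frac2n,\dots$, let $P_\nu$ be the part of degree $m+\nu$ of the Taylor series of $f$, and let $q_\nu$ be the part of degree $z+d+\nu$ of that of $L_f\pi$. Put $\psi_0=\psi$. By Lemma~\ref{lem:4.4}(ii) we can find, successively, power functions $\psi_\nu$ of degree $z+\nu$ with
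$$L_P\psi_\nu=cq_\nu-\sum_{0<\nu'\le\nu}L_{P_{\nu'}}\psi_{\nu-\nu'} .$$

The functions $t^{z+\nu}\psi_\nu\circ\delta_{1/t}$ satisfy the same equations. They are power functions whose coefficients are polynomials in $\log t$. Let $\Psi$ be their sum over $\nu\le N'$. For $N'$ large and fixed, there is $k$ such that
$$F:=L_f\big(\chi_r(\Psi-c\pi)\big)\in\CF_p,\qquad\|F\|_{\CF_p}\le C|\log t|^k .$$
The function $\phi=\chi_r((1-\chi_t)\Psi-c\pi)$ belongs to $C_c^\infty(B_{2r})$. Testing the equation for $\bar w$ with it, we get
$$\int\bar g\!:\!\nabla^2\phi=\int\bar w(1-\chi_t)F-\int\bar w\big(c\chi_tL_f\pi+[L_f,\chi_t]\Psi\big).$$

Multiply this identity by $t^{\lambda_*-z}$, which tends to zero like a power of $t$. The first term on the right tends to zero by (\ref{4.21}). So does the contribution of $\chi_r\pi$ to the left side. After rescaling, the second term on the right tends to $-\int w(c\chi q+[L_P,\chi]\psi)$. The rest of the left side equals
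$$\int\CT\bar g:D_t^2\Big(\chi_{r/t}(1-\chi)\sum_{\nu\le N'}t^\nu\psi_\nu\Big).$$
The second factor converges pointwise to $D^2((1-\chi)\psi)$. On its support $1\le\rho\le2r/t$, so that $t^\nu\rho^\nu\le C$ and $t^{1-\mu}\rho^{-\mu}\le C/\rho$. It is therefore bounded by $C\rho^{\re z-2}\log^k(2\rho)$, which is square integrable on $\{\rho\ge1\}$ because $\re z<\lambda_*$. The convergence is thus strong in $L^2$, and (\ref{4.13}) follows. By Lemma~\ref{lem:4.8}, $(w,g)\in\CX_p$.
\end{proof}

\subsection{The Ansatz}

\begin{proof}[Proof of Theorem~\ref{th:3.1}]
We first show that for every $p\in Z$,
\begin{equation}
\label{4.22}
\limsup_{h\to0}h^{-\gamma_p}K(V^h)\le\Lambda_p .
\end{equation}
Let $(w,g)\in\CA_p$ with $w\neq0$. If $m<n$, we may assume that $g_{12}=g_{22}=0$. We construct pairs $(w_t,g_t)$ such that
\begin{equation}
\label{4.23}
L_{f_t}w_t=D_t^2\!:\!g_t,\qquad(w_t,g_t)\to(w,g)\quad\text{in }C_c^\infty .
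\end{equation}
If $m=n$, take $w_t=w$ and $g_t=g+w(A_{f_t}-A_P)$.

Let $m<n$, and write $\pi_t=\alpha_t(y)+x\beta_t(y)$. For any test function $v$, (\ref{4.8}) gives
$$\int v^tL_{f_t}\pi_t=\int\pi_tL_{f_t}v^t=-\ell_t(v)\int\beta_t'b=-(1+o(1))\ell_t(v).$$
By uniqueness in Lemma~\ref{lem:4.6}, $w^0=w$. There are two cases.
\begin{itemize}
\item If $q=0$, then $L_{f_t}\pi_t$, and hence $\ell_t(w)$, is $O(t^k)$ for every $k$. We take $w_t=w^t$ and $\ell=\ell_t(w)$.
\item If $q\ne0$, then $L_{f_t}\pi_t=t^\nu(q+o(1))$ for some $\nu$. By (\ref{4.7}), $\ell_t(v)=-t^\nu(\int qv+o(1))$. Fix $v$ with $\int qv=1$. Then $\ell_t(w)/\ell_t(v)\to0$. We take $w_t=w^t-(\ell_t(w)/\ell_t(v))v^t$ and $\ell=0$.
\end{itemize}
In both cases $L_{f_t}w_t+\ell b'(x)b'(y)$ is orthogonal to $1$ and $x$ on every horizontal line. It therefore equals $\partial_x^2(g_t)_{11}$ for a compactly supported function $(g_t)_{11}$. With $(g_t)_{12}=-\frac12t^{\mu-1}\ell\,b(x)b(y)$ and $(g_t)_{22}=0$, we obtain (\ref{4.23}).

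Now let $t=t_p$, $\hat w=\CS^{-1}w_t$ and $\hat g=\CT^{-1}g_t$. By (\ref{4.23}), the field $\hat w\nabla^2f-\cof\hat g$ satisfies the Saint-Venant compatibility condition in the plane. It thus equals $e(\hat\Bv)$ for a smooth $\hat\Bv$. Outside a rectangle containing the supports, $\hat\Bv$ is an infinitesimal rigid motion, which we subtract. Define $\Bu\in V^h$ near $p$ by
\begin{equation}
\label{4.24}
\BJ^T\Bu\circ\Phi=(\hat\Bv-s\nabla\hat w,\ \hat w),
\end{equation}
and by zero elsewhere.

By (\ref{2.1}), $E'=-\cof\hat g-s\nabla^2\hat w$, and the other entries of $E$ vanish. The entries $(3,i)$ and $(i,3)$ of (\ref{2.1}) are $\pm\partial_i\hat w$ for $i\le2$. The support shrinks to $p$. On it $\BJ$ tends to the identity, and the faces of the shell are given by $s=\pm(\frac12+o(1))h$. So (\ref{2.5}) gives
$$\|e(\Bu)\|^2=h\big(\CE(w,g)+o(1)\big),\qquad\|\nabla\Bu\|^2\ge h^{1-\gamma_p}\big(2\|Dw\|^2+o(1)\big).$$
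This proves (\ref{4.22}).

Theorem~\ref{th:3.2} implies that $\liminf h^{-\gamma}K(V^h)>0$. By (\ref{4.22}), $\Lambda_p>0$ for $p\in Z_*$. For such $p$, the inequality
\begin{equation}
\label{4.25}
2\Lambda_p\|Dw\|^2\le\CE(w,g)
\end{equation}
extends from $\CA_p$ to $\CX_p$. Indeed, along an approximating sequence $Dw_k$ is Cauchy in $L^2$. Its limit differs from $Dw$ by an $L^2$ field with zero $x$-derivative, and so equals $Dw$.

Finally, apply Theorem~\ref{th:3.2} to almost minimizers of (\ref{1.1}), normalized by $\|e(\Bu^h)\|^2=h$. Every sequence $h\to0$ has a subsequence along which
\begin{equation}
\label{4.26}
\lim\frac{h^\gamma}{K(V^h)}=2\sum_{p\in Z_*}\|Dw_p\|^2\le\sum_{p\in Z_*}\frac{\CE(w_p,g_p)}{\Lambda_p}\le\frac1\Lambda .
\end{equation}
Together with (\ref{4.22}), this proves (\ref{3.1}).
\end{proof}

Applying the above to a small neighborhood of $p$, we see that $\Lambda_p>0$, and that (\ref{4.25}) holds on $\CX_p$, for every flat point $p$.

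\begin{proof}[Proof of Remark~\ref{rem:3.4}]
We may assume that $m<n$ and $q\ne0$. If $P_{xy}\not\equiv0$, then $q=L_P(xy)$, and $\int qw=0$ follows by testing $L_Pw=D^2\!:\!g$ with $xy$. If $n\le3m$, then $\deg q-d\ge Q\ge\lambda_*$ by (\ref{2.6}), which forces $c=0$ in Lemma~\ref{lem:4.7}. By (\ref{4.10}), every smooth compactly supported solution of $L_Pw=D^2\!:\!g$ then belongs to $\CX_p$, and so satisfies (\ref{4.25}).
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:3.5}]
In (\ref{4.24}) take $\hat\Bv=0$ and $\hat w=w(\cdot/h^\eta)$, with $0\neq w\in C_c^\infty$ and $\eta>0$. On the support, $\nabla^2f=O(h^k)$ for all $k$. Hence $K(V^h)\le C_\eta h^{2-2\eta}$.

Suppose that $K(V^h)\le Ch^2$ along a sequence. The estimates (\ref{4.14}) and (\ref{4.15}) do not use the finite type assumption. They show that for normalized almost minimizers, a subsequence of $h\BU$ converges in $H^1$ to a nonzero field with zero membrane strain and support in $\bar S$. Lemma~\ref{lem:4.2}, applied on the elliptic part of the surface, excludes this.
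\end{proof}

\section{Remarks on the localization of the deformation}
\label{sec:5}

It is argued in \cite[Section 5]{H2} that buckling modes of shells with quadratic flat points localize at distance of order $h^{1/4}$ from these points. The property of a buckling mode used there is that it attains the order of the Korn constant. We obtain localization for all fields with this property, at flat points of any finite type. For fields that attain the coefficient as well, we also find the shape of the dimple.

Let $\Omega^h(R)$ be the part of the shell whose mid-surface consists of the pieces over $B_{Rt_p}$, $p\in Z_*$. Each piece has width of order $t_p$ and length of order $t_p^{m/n}$. For $f=x^4+y^6$, for example, these are $h^{3/14}$ and $h^{1/7}$.

\begin{theorem}
\label{th:5.1}
Under the assumptions of Theorem~\ref{th:3.1}, let $\Bu^h\in V^h$ be normalized by $\|e(\Bu^h)\|^2=h$.
\begin{itemize}
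\item[(i)] If $\|e(\Bu^h)\|^2\le Ch^\gamma\|\nabla\Bu^h\|^2$, then
$$\lim_{R\to\infty}\liminf_{h\to0}\frac{\|\nabla\Bu^h\|_{L^2(\Omega^h(R))}}{\|\nabla\Bu^h\|_{L^2(\Omega^h)}}=1 .$$
\item[(ii)] If $\|e(\Bu^h)\|^2=(\Lambda+o(1))h^\gamma\|\nabla\Bu^h\|^2$, then the limits $(w_p,g_p)$ in Theorem~\ref{th:3.2} vanish unless $\gamma_p=\gamma$ and $\Lambda_p=\Lambda$. They do not all vanish, and each nonzero one minimizes the quotient in (\ref{2.7}) over $\CX_p$.
\end{itemize}
In particular, for every flat point $p$ the value $\Lambda_p$ is attained in $\CX_p$.
\end{theorem}

\begin{proof}
If (i) fails, there are $h_k\to0$ and $R_k\to\infty$ along which the ratio stays below some number less than one. Apply Theorem~\ref{th:3.2} to this sequence. The hypothesis gives $\sum_{p\in Z_*}\|Dw_p\|^2>0$. By (\ref{4.15}) and (\ref{4.20}), for fixed $R$ the squared ratio tends to
$$\sum_{p\in Z_*}\|Dw_p\|_{L^2(B_R)}^2\Big/\sum_{p\in Z_*}\|Dw_p\|^2 .$$
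This is arbitrarily close to one for large $R$. Since the ratio increases with $R$, we have a contradiction.

In case (ii), both inequalities in (\ref{4.26}) are equalities. In view of (\ref{3.2}), this forces $\CE(w_p,g_p)=0$, and hence $(w_p,g_p)=0$, unless $p\in Z_*$ and $\Lambda_p=\Lambda$. At the remaining points it forces equality in (\ref{4.25}), and the energies there add up to one. The last assertion follows by taking for $S$ a small neighborhood of $p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CY} L.-B. Chen and P.-F. Yao. Rigidity of strain tensors for surfaces with mixed type and applications to shell theory. arXiv:2606.15814, 2026.

\bibitem{EU} N. V. Efimov and Z. D. Usmanov. Infinitesimal bending of a surface with a point of flatness. \textit{Dokl. Akad. Nauk SSSR}, 208:28--31, 1973.

\bibitem{FJM} G. Friesecke, R. D. James and S. M\"uller. A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity. \textit{Comm. Pure Appl. Math.}, 55:1461--1506, 2002.

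\bibitem{GH1} Y. Grabovsky and D. Harutyunyan. Rigorous derivation of the formula for the buckling load in axially compressed circular cylindrical shells. \textit{J. Elasticity}, 120:249--276, 2015.

\bibitem{GH2} Y. Grabovsky and D. Harutyunyan. Korn inequalities for shells with zero Gaussian curvature. \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 35:267--282, 2018.

\bibitem{GT} Y. Grabovsky and L. Truskinovsky. The flip side of buckling. \textit{Contin. Mech. Thermodyn.}, 19:211--243, 2007.

\bibitem{H1} D. Harutyunyan. Gaussian curvature as an identifier of shell rigidity. \textit{Arch. Ration. Mech. Anal.}, 226:743--766, 2017.

\bibitem{H2} D. Harutyunyan. A hint on the localization of the buckling deformation at vanishing curvature points on thin elliptic shells. arXiv:2104.11853, 2021.

\bibitem{HR} D. Harutyunyan and A. M. Rodrigues. The buckling load of cylindrical shells under axial compression depends on the cross-section curvature. arXiv:2202.13299, 2022.

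\bibitem{Ho1} L. H\"ormander. \textit{Linear Partial Differential Operators}. Springer, 1963.

\bibitem{Ho2} L. H\"ormander. Hypoelliptic second order differential equations. \textit{Acta Math.}, 119:147--171, 1967.

\bibitem{Ko} J. J. Kohn. Pseudo-differential operators and hypoellipticity. \textit{Proc. Sympos. Pure Math.}, 23:61--69, 1973.

\bibitem{Kon} V. A. Kondratiev. Boundary value problems for elliptic equations in domains with conical or angular points. \textit{Trudy Moskov. Mat. Obshch.}, 16:209--292, 1967.

\bibitem{OR} O. A. Oleinik and E. V. Radkevich. \textit{Second Order Equations with Nonnegative Characteristic Form}. Plenum Press, 1973.

\bibitem{Sch} H. Schulz. Convex hypersurfaces of finite type and the asymptotics of their Fourier transforms. \textit{Indiana Univ. Math. J.}, 40:1267--1275, 1991.

\bibitem{TS} P. E. Tovstik and A. L. Smirnov. \textit{Asymptotic Methods in the Buckling Theory of Elastic Shells}. World Scientific, 2001.

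\bibitem{U} Z. D. Usmanov. On infinitesimal deformations of surfaces of positive curvature with an isolated flat point. \textit{Math. USSR-Sb.}, 12:595--614, 1970.

\bibitem{W} K. Watanabe. Sur l'unicit\'e du prolongement des solutions des \'equations elliptiques d\'eg\'en\'er\'ees. \textit{T\^ohoku Math. J.}, 34:239--249, 1982.

\bibitem{Y} P.-F. Yao. Optimal exponentials of thickness in Korn's inequalities for parabolic and elliptic shells. arXiv:1807.11114, 2018.

\end{thebibliography}

\end{document}
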